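\documentclass[12pt,twoside,a4paper]{amsart}
\usepackage{amssymb}
\usepackage{amsthm}

\def\z{\zeta}
\def\deta{\delta_{\eta}}
\def\w{\wedge}
\def\dbar{\bar\partial}
\def\C{{\mathbb C}}
\def\P{{\mathbb P}}
\def\Cn{\C^n}
\def\LL{\mathcal{L}}
\def\II{\mathcal{I}}
\def\GG{\mathcal{G}}
\def\HH{\mathcal{H}}
\def\Hom{\mathrm{Hom}}
\def\Re{\mathrm{Re}\,}
\def\be{\begin{equation}}
\def\ee{\end{equation}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{De}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{ex}{Example}

\begin{document}

\title[Weighted integral formulas on arbitrary manifolds]
{Weighted integral formulas on arbitrary complex manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct weighted Koppelman formulas for $(p,q)$-forms with values
in any holomorphic vector bundle over any complex manifold $X$. This
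removes from a theorem of G\"otmark the hypothesis that the diagonal of
$X\times X$ is defined by a holomorphic section of a bundle of rank
$\dim X$. When there is such a section, we get back her kernels. As an
application, we find on every compact complex manifold a Gaussian
weight whose kernels, by iteration, solve the $\dbar$-equation whenever
it is solvable and give a projection onto the Dolbeault cohomology. We
also obtain explicit solutions, with sharp $L^r$-estimates for
$1\le r\le\infty$, for high powers of a line bundle in the range of
the Andreotti--Grauert vanishing theorem.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Integral representations on an $n$-dimensional complex manifold $X$
come from solutions of the equation
\be\label{KP}
\dbar K=[\Delta]-P
\ee
on $X_\z\times X_z$, where $[\Delta]$ is the current of integration over
the diagonal, $K$ is locally integrable and $P$ is smooth. Each solution
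gives a Koppelman formula
\be\label{kop}
\phi(z)=\int_{\partial D}K\w\phi+\int_DK\w\dbar\phi
+\dbar_z\int_DK\w\phi+\int_DP\w\phi
\ee
for forms $\phi$ on a domain $D$. In $\Cn$ the Bochner--Martinelli
kernel is a solution, but most applications need kernels adapted to the
problem at hand. These are supplied by the weighted formulas of
Berndtsson and Andersson \cite{BA}. In Andersson's formulation
\cite{AN1}, a weight is a form annihilated by a certain derivation
$\nabla$. Weights can therefore be multiplied and exponentiated, and
every weight gives a solution of (\ref{KP}).

Formulas on Stein manifolds go back to Henkin and Leiterer \cite{HL}.
Berndtsson \cite{BE} solved (\ref{KP}) under the assumption that
$\Delta$ is defined by a holomorphic section of a holomorphic bundle of
rank $n$ over $X\times X$. G\"otmark \cite[Theorem 3.4]{GO} obtained
weighted formulas under the same assumption, and adapted them to Stein
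manifolds. Her method was extended to vector bundles and applied to
Grassmannians and flag manifolds in \cite{GSS} and \cite{SS}. Andersson
\cite{AN2} found formulas on projective varieties by working in the
ambient projective space.

The assumption on the diagonal is quite restrictive. Pragacz, Srinivas
and Pati \cite{PSP} showed that it fails for a general algebraic K3
surface, for a general surface of degree at least $4$ in $\P^3$, and for
quadrics of odd dimension at least $3$. There are also complex tori on
which the ideal sheaf of a point has no finite locally free resolution
at all \cite{VO}.

More is known if one does not ask for weights. On a compact manifold,
Hodge theory shows that (\ref{KP}) has solutions. Toledo and Tong
\cite{TT} built a parametrix for $\dbar$ from local Bochner--Martinelli
kernels, using \v Cech cochains and twisted Koszul complexes. Dolbeault
versions of these complexes were used by Gillet and \"Unl\"u \cite{GU}
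to represent the fundamental class of a submanifold, and by Yu \cite{YU}
to compute the Todd class. We borrow the idea of twisting from these
papers; see Remark \ref{compare} for a comparison.

The main result of this article, Theorem \ref{main}, is that weighted
Koppelman formulas hold on every complex manifold, for forms with values
in every holomorphic vector bundle. The manifold need not be projective,
K\"ahler, compact or Stein. In Section \ref{s:nabla} we replace the
holomorphic section by a smooth one, which always exists near $\Delta$,
and correct $\nabla$ by finitely many terms. In Section \ref{s:main} we
obtain the kernels from a determinant, which reduces to G\"otmark's
expression when the section is holomorphic. In Section \ref{s:weights}
we show that every bundle has weights, and that for $(0,q)$-forms they
produce the form $P$ of every solution of (\ref{KP}) supported near
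$\Delta$.

Two applications to compact manifolds follow. In Section
\ref{s:compact} we give a weight for which a closed form $\phi$ is
$\dbar$-exact if and only if $P^m\phi\to0$, and then
$\phi=\dbar\sum_mKP^m\phi$. No curvature assumption is made there. In
Section \ref{s:line} we use powers of a single weight to solve the
$\dbar$-equation in $L^k\otimes V$ with the optimal gain $k^{-1/2}$, in
all $L^r$-norms at once.

\section{Smooth defining sections and the operator $\nabla$}
\label{s:nabla}

In $\Cn$ one works with $\nabla=\deta-\dbar$, where $\deta$ is
contraction with $\eta=\z-z$. What makes weights useful is that $\nabla$
is a derivation with $\nabla^2=0$. The last identity says that $\eta$ is
holomorphic. We will see that both properties can be kept when $\eta$ is
only smooth, provided that it generates the right ideal.

Let $X$ be a complex manifold of dimension $n\geq1$. Near a point of
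$\Delta$ we use the same chart in both factors and write $w=\z-z$. Let
$\II$ be the sheaf of ideals of smooth functions generated by
$w_1,\dots,w_n$ near $\Delta$, and by $1$ elsewhere. If a form has
coefficients in $\II$, then so does its image under $\dbar$.

\begin{De}
Let $U\subset X\times X$ be an open neighborhood of $\Delta$, and let
$E\to U$ be a smooth complex vector bundle of rank $n$. A smooth section
$\eta$ of $E$ \emph{defines the diagonal} if it has no zeros outside
$\Delta$, and if near each point of $\Delta$ there is a smooth frame
$\{e_j\}$ with $\eta=\sum w_je_j$.
\end{De}

The holomorphic sections used in \cite{GO} are of this kind, with
$U=X\times X$.

\begin{ex}\label{standard}
Every $X$ has a defining section. Let $\{\rho_\alpha\}$ be a partition
of unity subordinate to a locally finite atlas, let $E$ be the pullback
of $T_{1,0}X_\z$, and set
\[
\eta(\z,z)=\sum_\alpha\rho_\alpha(\z)\sum_j(\z_j^\alpha-z_j^\alpha)
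\frac{\partial}{\partial\z_j^\alpha}
\]
near $\Delta$. In any chart we have $\eta=M(\z,z)w$, where $M$ is a
smooth matrix and $M(z,z)=I$. Hence $\eta$ defines the diagonal in some
$U$. We call it the \emph{standard section}. Note that it is holomorphic
in $z$.
\end{ex}

How large $U$ can be is a purely topological question.

\begin{prop}\label{top}
a) One can always take $U=(X\times X)\setminus Z$, where $Z$ is a closed
real submanifold of codimension $2n$ which does not meet $\Delta$.

b) One can take $U=X\times X$ if and only if some smooth complex bundle
$E\to X\times X$ has a smooth section $\eta'$ with zero set $\Delta$,
whose derivative is a $\C$-linear isomorphism from the normal bundle of
$\Delta$ to $E|_\Delta$.
\end{prop}

\begin{proof}
For a), extend the standard section from a smaller neighborhood of
$\Delta$ to a section over $X\times X$ which is transversal to the zero
section. Let $Z$ be the set of its zeros outside $\Delta$.

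The condition in b) is clearly necessary. Suppose that it holds. The
derivative of $\eta'$ identifies $E|_\Delta$ with $T_{1,0}X$, and this
identification extends to a neighborhood of $\Delta$. There the standard
section satisfies $\eta-\eta'=O(|w|^2)$. Let $0\le\chi\le1$ be a cutoff
function, equal to $1$ near $\Delta$ and supported where
$|\eta-\eta'|\le|\eta'|/2$. Then $\chi\eta+(1-\chi)\eta'$ defines the
diagonal in $X\times X$.
\end{proof}

\begin{ex}
The condition in b) holds for every complex torus $X$, including those
of \cite{VO}. Indeed, a product $Y$ of $n$ elliptic curves carries a sum
of $n$ line bundles with a holomorphic section whose only zero is a
simple one at the origin. Since $GL^+(2n,\mathbb R)$ is connected, there
is a diffeomorphism $\Psi:(X,0)\to(Y,0)$ with $\C$-linear derivative at
$0$. We pull the section back by $\Psi(\z-z)$. On the other hand, the
condition fails for quadrics of odd dimension at least $3$, by the
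topological results of \cite{PSP}. So we cannot in general have
$U=X\times X$.
\end{ex}

Fix $U$, $E$ and a defining section $\eta$. Let $\GG$ be the algebra of
smooth sections of $\Lambda[T^*_{\C}U\oplus E^*]$, and let
\[
\LL^m=\bigoplus_jC^\infty\bigl(U,\Lambda^jE^*\w
\Lambda^{j+m}T^*_{0,1}U\bigr)\subset\GG .
\]
We write $f^{(j)}$ for the part of $f$ which has degree $j$ in $E^*$, and
say that $f$ has \emph{order} $\geq j$ if $f^{(i)}=0$ for $i<j$.
Contraction with $\eta$ is an odd derivation $\deta$ of $\GG$.

\begin{lma}\label{exact}
Let $f\in\LL^m$ have degree $j$ in $E^*$, and allow $f$ to take values in
a smooth vector bundle. Assume that $j\geq1$ and $\deta f=0$, or that
$j=0$ and $f$ has coefficients in $\II$. Then $f=\deta v$ for some
$v\in\LL^{m-1}$ of degree $j+1$ in $E^*$. In particular, $f=0$ if $j=n$.
\end{lma}

\begin{proof}
Since $\deta$ is linear over smooth functions, the statement is local.
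Outside $\Delta$ we take $v=\sigma\w f$, where $\sigma$ is a section of
$E^*$ with $\deta\sigma=1$. Near a point of $\Delta$ we use the
coordinates $(z,w)$ and a frame with $\eta=\sum w_le_l$. The case $j=0$
is then obvious.

Let $j\geq1$ and put $d_w=\sum e_l^*\w\partial/\partial w_l$. The
operator $\deta d_w+d_w\deta$ multiplies a term
$c(z)w^\mu\bar w^\nu e_J^*$ by $|\mu|+|J|$. The Taylor series of $f$
along $w=0$ is therefore $\deta$-exact. By Borel's lemma there is a
smooth $v$ such that $f'=f-\deta v$ vanishes to infinite order on
$\Delta$. With $\sigma=\sum\bar w_le_l^*/|w|^2$, the form $\sigma\w f'$
is smooth, and $f'=\deta(\sigma\w f')$.
\end{proof}

\begin{prop}\label{nabla}
There is an odd derivation $\nabla$ of $\GG$, mapping $\LL^m$ to
$\LL^{m+1}$, such that

a) $\nabla=-\dbar$ on differential forms,

b) $(\nabla\xi)^{(0)}=\deta\xi$ for sections $\xi$ of $E^*$,

c) $\nabla^2=0$.

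\noindent
If $E$ and $\eta$ are holomorphic, one can take $\nabla=\deta-\dbar$.
\end{prop}

\begin{proof}
Start with $N=\deta-D''$, where $D''$ is the $(0,1)$-part of a
connection on $E^*$. It has all the required properties except c). For
any such $N$, the square $N^2$ is a derivation which vanishes on forms,
so $\xi\mapsto N^2\xi$ is linear over smooth functions. Suppose that
$N^2\xi$ has order $\geq j-1$ for all $\xi$. This is trivially true for
$j=1$. We will correct $N$ so that the order becomes $\geq j$.

Put $C\xi=(N^2\xi)^{(j-1)}$. If $j=1$, then
$C\xi=-\dbar\deta\xi-\deta D''\xi$ has coefficients in $\II$. If
$j\geq2$, consider the identity $N(N^2\xi)=N^2(N\xi)$. Since $N^2$ kills
forms and raises the order by at least $j-2$, the right hand side has
order $\geq j-1$. The part of degree $j-2$ on the left is $\deta C\xi$,
which thus vanishes.

In both cases Lemma \ref{exact}, with values in $E$, gives a bundle map
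$a$ such that $a\xi\in\LL^0$ has degree $j$ in $E^*$ and
$\deta a\xi=-C\xi$. Extend $a$ to an odd derivation which vanishes on
forms. Then $aN\xi$, $a^2\xi$ and $Na\xi-\deta a\xi$ have order $\geq j$,
and hence so does $(N+a)^2\xi$. We replace $N$ by $N+a$ and continue.
After the step $j=n+1$ we have $N^2=0$.
\end{proof}

\begin{remark}\label{explicit}
For the standard section the corrections are given by a formula. Shrink
$U$ so that $z\mapsto\eta(\z,z)$ maps each slice biholomorphically onto a
ball centered at $0$, and use frames pulled back from $X_\z$. Suppose
that $f$ in Lemma \ref{exact} is holomorphic in $z$ and contains no
$d\bar z_l$. Regard it as a function of $(\z,\eta)$. By the computation
in the proof of the lemma we can take
\[
v=\kappa f=\sum_le_l^*\w\int_0^1
\frac{\partial f}{\partial\eta_l}(\z,t\eta)\,t^j\,dt .
\]
Starting from $N=\deta-\dbar$, we can thus use $ae_l^*=-\kappa Ce_l^*$ in
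each step. The resulting forms $\nabla e_l^*$ are holomorphic in $z$ and
contain no $d\bar z_j$.
\end{remark}

\section{Weighted Koppelman formulas on an arbitrary manifold}
\label{s:main}

Fix an operator $\nabla$ as in Proposition \ref{nabla}. We need a map
from $\LL^m$ to differential forms which turns $\nabla$ into $-\dbar$.
Let $D'$ be the $(1,0)$-part of a connection on $E^*$, extended to an odd
derivation of $\GG$ which equals $\partial$ on forms, and set
\[
A=\nabla D'+D'\nabla .
\]
This is an even derivation which vanishes on forms, and it commutes with
$\nabla$ because $\nabla^2=0$. Given a local frame $\{e_j\}$ for $E$, let
$A_j=Ae_j^*$ and let $\iota_j$ be contraction with $e_j$. The $A_j$ are
odd, and $A=\sum A_j\w\iota_j$.

\begin{De}
For $f\in\LL^m$ we set
\[
\tau(f)=\Bigl(\frac{i}{2\pi}\Bigr)^n\iota_n\cdots\iota_1
(A_1\w\dots\w A_n\w f).
\]
\end{De}

Under a change of frame, $A_1\w\dots\w A_n$ and $\iota_n\cdots\iota_1$
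are multiplied by reciprocal determinants, so $\tau$ is globally defined.
Each term of $A_j$ is a $(1,0)$-form times an element of $\LL^0$, so
$\tau(f)$ is a form of bidegree $(n,n+m)$. If $\eta=\sum\eta_je_j$, then
\be\label{A0}
A_j^{(0)}=\partial\eta_j+\deta D'e_j^*=\partial\eta_j+O(|\eta|).
\ee
When $f$ has degree $n$ in $E^*$, we get $\tau(f)$ simply by substituting
$A_j^{(0)}/2\pi i$ for each $e_j^*$ in $f$.

Both $\nabla$ and $\tau$ act on elements with values in a holomorphic
vector bundle, componentwise in a holomorphic frame. The following lemma
is the key step.

\begin{lma}\label{chain}
We have $\tau(\nabla f)=-\dbar\tau(f)$.
\end{lma}

\begin{proof}
Work in a local frame, and let $\dbar$ act on the coefficients with
respect to this frame. With the even elements $Q_j=\nabla e_j^*$ we have
\[
\nabla=-\dbar+\sum_jQ_j\w\iota_j .
\]
Since $A$ commutes with $\nabla$,
\[
\nabla A_j=AQ_j=\sum_lA_l\w\iota_lQ_j .
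\]
Let $\Omega=A_1\w\dots\w A_n$. As $A_l\w A_l=0$, only the terms with
$l=j$ contribute to $\nabla\Omega$. Moving the odd factor $\iota_jQ_j$ to
the front, we get
\[
\nabla\Omega=\sum_j(-1)^{j-1}(-1)^j\,\iota_jQ_j\w\Omega
=-\sum_j\iota_jQ_j\w\Omega .
\]
It follows that
\begin{align*}
(-1)^n\Omega\w\nabla f
&=\nabla(\Omega\w f)+\sum_j\iota_jQ_j\w\Omega\w f\\
&=-\dbar(\Omega\w f)+\sum_j\iota_j(Q_j\w\Omega\w f).
\end{align*}
Now apply $\iota_n\cdots\iota_1$. This operator kills the last sum, and
it commutes with $\dbar$ up to the sign $(-1)^n$.
\end{proof}

Choose a Hermitian metric on $E$. Outside $\Delta$, let
$\sigma=\sum h_{j\bar l}\bar\eta_le_j^*/|\eta|^2$ be the solution of
$\deta\sigma=1$ of minimal norm. Then $1-\nabla\sigma$ has order
$\geq1$, so we can define
\[
u=\frac{\sigma}{\nabla\sigma}
=\sum_{l=0}^{n-1}\sigma\w(1-\nabla\sigma)^l .
\]
Since $\nabla^2=0$, we have $\nabla u=1$ outside $\Delta$.

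Near a point of $\Delta$, take a frame with $\eta=\sum w_je_j$ and write
$\sigma=\sum\sigma_je_j^*$. Then
\[
1-\nabla\sigma=\dbar\sigma-\sum_j\sigma_j(Q_j-w_j).
\]
Here $\sigma=O(|w|^{-1})$ and $\dbar\sigma=O(|w|^{-2})$, while the last
sum has order $\geq1$ and is only $O(|w|^{-1})$. Consequently
\be\label{usize}
u^{(j)}=\sigma\w(\dbar\sigma)^{j-1}+O(|w|^{2-2j})=O(|w|^{1-2j}).
\ee

\begin{De}
Let $V\to X$ be a holomorphic vector bundle. A \emph{weight} for $V$ is
an element $g\in\LL^0$ with values in $\Hom(V_\z,V_z)$ such that
$\nabla g=0$ and $g^{(0)}(z,z)=I$. It is \emph{admissible} if its support
is closed in $X\times X$.
\end{De}

If $U=X\times X$, all weights are admissible. Proposition \ref{weights}
below shows that admissible weights exist for every $X$, $U$ and $V$.

\begin{thm}\label{main}
Let $X$ be any complex manifold, let $V\to X$ be a holomorphic vector
bundle, and let $g$ be a weight for $V$. Set
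\[
K_g=\tau(u\w g)\quad\text{and}\quad P_g=\tau(g).
\]
Then $P_g$ is a smooth $(n,n)$-form, $K_g$ is an $(n,n-1)$-form which is
smooth outside $\Delta$ and locally $O(|w|^{1-2n})$, and
\be\label{current}
\dbar K_g=[\Delta]\otimes I-P_g
\ee
in $U$. If $g$ is admissible and the kernels are extended by zero, then
(\ref{current}) holds on $X\times X$. In that case the Koppelman formula
(\ref{kop}) holds in every smoothly bounded domain $D\subset\subset X$,
for all smooth $(p,q)$-forms $\phi$ on $\bar D$ with values in $V$.
\end{thm}

\noindent
In (\ref{kop}) we integrate over $\z$ and take the component of bidegree
$(p,q)$ in $z$.

\begin{proof}
Outside $\Delta$ we have $\nabla(u\w g)=g$, so $\dbar K_g=-P_g$ there by
Lemma \ref{chain}. Near a point of $\Delta$, use the frame for $E$ chosen
above and a holomorphic frame for $V$. By (\ref{A0}) and (\ref{usize}),
\[
K_g=b\w(\dbar b)^{n-1}\otimes I+R,\qquad
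b=\frac1{2\pi i}\sum_j\sigma_j\,dw_j,
\]
where $R=O(|w|^{2-2n})$. We have $\sum w_j\sigma_j=1$,
$\sigma_j=O(|w|^{-1})$ and $\dbar\sigma_j=O(|w|^{-2})$. Thus
$b\w(\dbar b)^{n-1}$ is a Cauchy--Fantappi\`e--Leray kernel, and it is
classical that
\[
\dbar\bigl(b\w(\dbar b)^{n-1}\bigr)=[\Delta];
\]
see \cite[Proposition 2.2]{GO}. In particular $\dbar R=-P_g$ outside
$\Delta$. The same holds in the sense of currents. Indeed, if we pair $R$
with $\dbar$ of a test form and apply Stokes' theorem on
$\{|w|>\epsilon\}$, the boundary term is
$O(\epsilon^{2-2n}\epsilon^{2n-1})$. This proves (\ref{current}).

If $g$ is admissible, both sides of (\ref{current}) vanish near every
point outside $U$. The Koppelman formula follows from (\ref{current}) by
Stokes' theorem, as in \cite[Theorem 2.3]{GO}.
\end{proof}

\begin{remark}\label{compare}
Suppose that $E$ and $\eta$ are holomorphic. Take $\nabla=\deta-\dbar$
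and use the Chern connection $D$, with curvature $\Theta$. Then
$A_j=(D\eta)_j+\sum_l\Theta_{jl}\w e_l^*$, and in the notation of
\cite{GO},
\[
\tau(f)=\int_Ef\w\Bigl(\frac{D\eta}{2\pi i}
+\frac{i\tilde\Theta}{2\pi}\Bigr)_n .
\]
Theorem \ref{main} therefore contains \cite[Theorem 3.4]{GO}, its
weighted form, and the version for vector bundles in \cite{GSS}. In that
case the form in parentheses is $\nabla$-closed and $\int_E$ turns
$\nabla$ into $-\dbar$. In general, $\nabla$ has terms which raise the
degree in $E^*$. The point of Lemma \ref{chain} is that their
contribution is cancelled by the derivative of the determinant $\Omega$.

For a real analytic section of a holomorphic bundle, Gillet and \"Unl\"u
\cite[Theorem B]{GU} construct a flat superconnection on the Koszul
complex. By means of a generalized supertrace they also construct a chain
map to the Dolbeault complex, which represents the fundamental class.
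These are the closest predecessors of Proposition \ref{nabla} and Lemma
\ref{chain}. On the formal neighborhood of a submanifold, a recursion
like the one in Remark \ref{explicit} is used by Yu \cite{YU}. The
standard section plays the role of Kapranov's holomorphic exponential
map \cite{KA}. What we add is the combination of the product structure
with the determinant $\tau$ and the singular form $u$, which yields
kernels and weights.
\end{remark}

\section{A method for finding weights}
\label{s:weights}

Since $\nabla$ is a derivation with square zero, the usual rules for
making new weights remain valid. If $g$ and $g'$ are weights for $V$ and
$V'$, then $g\w g'$ is a weight for $V\otimes V'$, and it is admissible
if one of the factors is. If $s\in\LL^{-1}$, then $e^{-\nabla s}$ is a
weight for the trivial line bundle. If $f\in\LL^{-1}$ has values in
$\Hom(V_\z,V_z)$, then $g+\nabla f$ is a weight for $V$. It remains to
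find a first weight.

\begin{prop}\label{weights}
Let $\gamma$ be a smooth section of $\Hom(V_\z,V_z)$ over $U$. Assume
that near each point of $\Delta$ the entries of $\gamma-I$, in a
holomorphic frame for $V$, lie in $\II$. Then there is a weight $g$ with
$g^{(0)}=\gamma$. Moreover, every $V$ has admissible weights supported in
any given neighborhood of $\Delta$.
\end{prop}

\begin{proof}
Start with $g=\gamma$, and suppose that $\nabla g$ has order $\geq j$. If
$j=0$, then $(\nabla g)^{(0)}=-\dbar\gamma$ has coefficients in $\II$. If
$j\geq1$, then $\deta(\nabla g)^{(j)}=0$ because $\nabla^2g=0$. By Lemma
\ref{exact} we can add to $g$ a term of degree $j+1$ in $E^*$ so that
$\nabla g$ gets order $\geq j+1$. After the step $j=n$ we have
$\nabla g=0$.

To find such a $\gamma$, let $t_\alpha$ be local holomorphic
trivializations of $V$ and take
$\gamma=\sum\rho_\alpha(\z)t_\alpha(z)^{-1}t_\alpha(\z)$ near $\Delta$.
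Finally, let $\chi$ be a smooth function on $X\times X$ which equals $1$
near $\Delta$ and is supported in $U$ and in the given neighborhood. Then
$\chi-\dbar\chi\w u$ is a smooth admissible weight, and we multiply $g$
by it.
\end{proof}

For the standard section and this choice of $\gamma$, the terms of $g$
near $\Delta$ are again given by the operator $\kappa$ of Remark
\ref{explicit}, once $V_z$ is identified with $V_\z$ by $\gamma$.

Suppose that $f\in\LL^{-1}$ has degree $n$ in $E^*$. Then $u\w f=0$, and
applying $\nabla$ gives $u\w\nabla f=f$. Hence
\be\label{shift}
K_{g+\nabla f}=K_g+\tau(f),\qquad P_{g+\nabla f}=P_g-\dbar\tau(f).
\ee
We use this to show that there are as many weights as one could ask for.
From now on we consider only $(0,q)$-forms. This is no restriction, since
$V$ can be replaced by $\Lambda^pT^*_{1,0}X\otimes V$. Terms which
contain some $dz_j$ do not act on such forms, and we discard them from
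all kernels and from $[\Delta]$. By (\ref{A0}) we can shrink $U$ so that
the $d\z$-parts of the forms $A_j^{(0)}$ are linearly independent.

\begin{prop}
With these conventions, let $K$ be an $(n,n-1)$-current and $P$ a smooth
form on $X\times X$, both supported in $U$, such that
$\dbar K=[\Delta]\otimes I-P$. Then $P=P_g$ for an admissible weight $g$.
\end{prop}

\begin{proof}
If $g'$ is any admissible weight, then $P_{g'}-P=\dbar(K-K_{g'})$. The
closed subsets of $X\times X$ which lie in $U$ form a paracompactifying
family. Smooth forms and currents therefore give the same Dolbeault
cohomology with these supports, so $P_{g'}-P=\dbar S$ with $S$ smooth and
supported in $U$. By the choice of $U$ we have $S=\tau(f)$, where $f$ has
degree $n$ in $E^*$ and the same support as $S$. By (\ref{shift}) we can
take $g=g'+\nabla f$.
\end{proof}

\section{An application: the $\dbar$-equation on compact manifolds}
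\label{s:compact}

Let $X$ be compact. We denote a kernel and its integral operator by the
same letter, so that (\ref{kop}) becomes
\be\label{hom}
I-P=\dbar K+K\dbar .
\ee
In particular $P$ commutes with $\dbar$. The operator $K$ is continuous
on smooth forms, since in the coordinates $(z,w)$ all derivatives of its
coefficients with respect to $z$ and $\bar z$ are $O(|w|^{1-2n})$. In
general $P\phi\neq0$ even if $\phi$ is exact. We will choose the weight
so that iteration removes this error.

Fix Hermitian metrics on $X$ and $V$, and use the standard section with
the induced metric on $E$. We normalize so that at a point where the
metric has the identity matrix, the $d\bar z_j$ are orthonormal, and
lengths and the volume form $dV$ are the Euclidean ones. The distance
$d=d(\z,z)$ then satisfies $|\eta|^2=d^2+O(d^3)$. Choose $\varrho>0$ so
that $4\varrho$ is less than the injectivity radius, and so that
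$\{d\le2\varrho\}\subset U$ and $|\eta|^2\geq3d^2/4$ on this set.

Let $F=\bigoplus_q\Lambda^qT^*_{0,1}X\otimes V$. Our operators have the
form
\[
\phi\mapsto\int c(z,\z)\phi(\z)\,dV(\z),\qquad c(z,\z)\in\Hom(F_\z,F_z),
\]
and we call $c$ the \emph{matrix kernel}. We will use Laplace's method in
the following form. If $\psi$ is $|\eta|^2$ or $d^2$, and $c$ is smooth
and supported in $\{d<2\varrho\}$, then
\be\label{laplace}
\Bigl(\frac t\pi\Bigr)^n\int e^{-t\psi}c(z,\z)\,dV(\z)
=c(z,z)+t^{-1}(\ell c)(z,z)+O(t^{-2})
\ee
uniformly in $z$. Here $\ell$ is a second order differential operator in
$\z$, with smooth coefficients and principal part
$\sum h^{j\bar l}\partial^2/\partial\z_j\partial\bar\z_l$. The same holds
with $\z$ and $z$ interchanged.

Let $g$ be a weight for $V$ with compact support in $\{d<\varrho\}$. The
section $s=|\eta|^2\sigma$ is smooth, and $u=s/\nabla s$ because
$\sigma\w\sigma=0$. Hence
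\be\label{St}
\tau(u\w e^{-k\nabla s}\w g)=\int_k^\infty S_t\,dt,\qquad
S_t=\tau(s\w e^{-t\nabla s}\w g).
\ee

\begin{lma}\label{limit}
There is a first order differential operator $\vartheta$, with the same
principal part as $\dbar^*$, such that
\[
S_t\phi=t^{-2}\vartheta\phi+O(t^{-3}),\qquad
S_t^*\phi=t^{-2}\vartheta^*\phi+O(t^{-3})
\]
uniformly on $X$ for each smooth $\phi$. The matrix kernel of
$\tau(e^{-t\nabla s}\w g)$ has the form
\be\label{shape}
e^{-t|\eta|^2}\sum_{j=0}^nt^jp_j,\qquad p_j\text{ smooth},\quad
p_n(z,z)=\pi^{-n}I .
\ee
\end{lma}

\begin{proof}
We have $e^{-t\nabla s}=e^{-t|\eta|^2}\sum_0^nt^j\beta^j/j!$, where
$\beta=|\eta|^2-\nabla s$ has order $\geq1$. Fix $z$, and take
coordinates in which the metric is the identity at $z$. Then
\[
s=\sum\bar w_je_j^*+O(|w|^2),\qquad
\beta=\sum d\bar w_j\w e_j^*+O(|w|),
\]
and $A_j^{(0)}=dw_j+O(|w|)$. Put $\omega_j=d\bar w_j\w dw_j/2\pi i$. The
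coefficient of $t^ne^{-t|\eta|^2}$ in $\tau(e^{-t\nabla s}\w g)$ is
$\omega_1\w\dots\w\omega_n+O(|w|)$. If we substitute
$d\bar\z=d\bar z+d\bar w$ in $\phi$, we see that its matrix kernel is
$\pi^{-n}I+O(|w|)$. This proves (\ref{shape}).

In the same way, $S_t$ has matrix kernel
$e^{-t|\eta|^2}\sum_0^{n-1}t^jc_j$, where all the $c_j$ vanish on
$\Delta$. The top coefficient comes from the form
\[
\sum_j\frac{\bar w_j\,dw_j}{2\pi i}\w\bigwedge_{l\neq j}\omega_l
+O(|w|^2).
\]
Thus $c_{n-1}=-\pi^{-n}\sum\bar w_j\,\bar\iota_j+O(|w|^2)$, where
$\bar\iota_j$ is contraction with $\partial/\partial\bar z_j$. By
(\ref{laplace}) we get the first expansion, with
$\vartheta\phi=\pi^n\ell(c_{n-1}\phi)$. This is a first order operator
with principal part $-\sum\bar\iota_j\,\partial/\partial z_j$, which is
also the principal part of $\dbar^*$. Integrating over $z$ instead gives
an expansion of the same kind for $S_t^*$, and by duality its leading
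coefficient is $\vartheta^*$.
\end{proof}

By the lemma, $B=\dbar^*-\vartheta$ is an endomorphism of $F$ which
lowers $q$ by one. It is computed locally from the metrics and the
Taylor coefficients of $c_{n-1}$ of order at most two. The matrix kernels
which lower $q$ by one correspond exactly to the $(n,n-1)$-forms without
$dz_j$'s. By (\ref{A0}) we can therefore choose $f\in\LL^{-1}$, of degree
$n$ in $E^*$ and with compact support in $\{d<\varrho\}$, so that
$\tau(f)$ has matrix kernel $\pi^{-n}B$ on $\Delta$. Our weight is
\be\label{gauss}
g_k=e^{-k\nabla s}\w(g+k^{n-1}\nabla f)
=e^{-k\nabla s}\w g+\nabla\bigl(k^{n-1}e^{-k|\eta|^2}f\bigr).
\ee
Let $K_k$ and $P_k$ be its kernels. By (\ref{shift}), (\ref{laplace}),
(\ref{St}) and Lemma \ref{limit},
\be\label{adj}
kK_k^*\psi\to(\vartheta^*+B^*)\psi=\dbar\psi
\ee
uniformly as $k\to\infty$, for each smooth $\psi$. Also, the matrix
kernel of $P_k$ still has the form (\ref{shape}) with $t=k$, since
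$\dbar|\eta|^2$ vanishes on $\Delta$.

\begin{lma}\label{gap}
If $k$ is large enough, there is no smooth $\dbar$-exact form
$\phi\neq0$ such that $P_k\phi=\lambda\phi$ with $|\lambda|\geq1$.
\end{lma}

The proof compares $P_k$ with an averaging operator, in the spirit of the
analysis of random walks in \cite{LM}. The compactness argument in it is
modelled on \cite{BBM}.

\begin{proof}
Suppose that such $\phi_k$ and $\lambda_k$ exist for a sequence
$k\to\infty$. We use the $L^2$-norm and assume that $\|\phi_k\|=1$.

\smallskip\noindent
\textbf{An averaging operator.}
Let $\Gamma(z,\z):F_\z\to F_z$ be parallel transport along the shortest
geodesic, for some metric connection on $F$. Let $\chi$ be a cutoff
function, equal to $1$ on $[0,\varrho]$ and supported in $[0,2\varrho)$,
and set
\[
m_k=(k/\pi)^ne^{-kd^2}\chi(d)^2 .
\]
The operator $M_k$ with matrix kernel $m_k\Gamma$ is self-adjoint, and
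$\int m_k\,dV(\z)=1+O(1/k)$.

In normal coordinates at $z$, rescaled by $\sqrt k$, the kernels of $M_k$
and $M_{2k}^2$ both tend to $\pi^{-n}e^{-|w|^2}I$, by the convolution
formula for Gaussians. The convergence is uniform in $z$ and dominated by
a fixed Gaussian. Schur's test gives $\|M_k-M_{2k}^2\|\to0$, so that
\be\label{pos}
\langle M_k\phi_k,\phi_k\rangle\geq-o(1).
\ee

Write the matrix kernel of $P_k$ as $(m_k+R_k)\Gamma$, where $R_k(z,\z)$
is an endomorphism of $F_z$. By (\ref{shape}),
\[
|R_k|\le Ck^n(k^{-1}+d+kd^3)e^{-3kd^2/4}\quad\text{for }d\le\varrho,
\]
and $R_k=-m_k$ for $d>\varrho$. From this and (\ref{laplace}) we get
\be\label{R}
\int\frac{|R_k|^2}{m_k}\,dV(\z)=O(1/k),\qquad
\int R_k\,dV(\z)=O(1/k).
\ee

\smallskip\noindent
\textbf{An energy estimate.}
Put
\[
W_k=\iint m_k\,|\Gamma\phi_k(\z)-\phi_k(z)|^2\,dV(\z)\,dV(z).
\]
The sequence $W_k$ is bounded, and expanding the square gives
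\[
\langle M_k\phi_k,\phi_k\rangle=1-W_k/2+O(1/k).
\]
We also have
\[
(P_k-M_k)\phi_k(z)=\int R_k\bigl(\Gamma\phi_k(\z)-\phi_k(z)\bigr)dV(\z)
+\Bigl(\int R_k\,dV(\z)\Bigr)\phi_k(z).
\]
So by (\ref{R}) and the Cauchy--Schwarz inequality,
\[
|\lambda_k-\langle M_k\phi_k,\phi_k\rangle|
\le C\bigl(\sqrt{W_k/k}+1/k\bigr).
\]
Since $|\lambda_k|\geq1$, this and (\ref{pos}) show that
$\langle M_k\phi_k,\phi_k\rangle>0$ for large $k$. Therefore
\[
1\le1-W_k/2+C\bigl(\sqrt{W_k/k}+1/k\bigr).
\]
We conclude that $W_k=O(1/k)$ and $\lambda_k=1+O(1/k)$.

\smallskip\noindent
\textbf{Passing to the limit.}
First, $\|\phi_k-M_k\phi_k\|\le C(\sqrt{W_k}+1/k)\to0$. Next, the
differential $m_k'$ of $m_k$ with respect to $z$ satisfies
\[
\int\frac{|m_k'|^2}{m_k}\,dV(\z)=O(k),\qquad\int m_k'\,dV(\z)=O(1),
\]
where the second estimate follows from (\ref{laplace}). We differentiate
$M_k\phi_k$ under the integral sign, and split the term containing $m_k'$
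as we did for $R_k$. This gives
\[
\|M_k\phi_k\|_{H^1}\le C\bigl(\sqrt{kW_k}+1\bigr)=O(1).
\]
By Rellich's theorem we may assume that $\phi_k\to\phi$ in $L^2$, with
$\|\phi\|=1$. We may also assume that $\mu_k=k(1-\lambda_k)$ tends to a
limit $\mu$. Since $|\lambda_k|\geq1$, we have $\Re\mu\le0$.

By (\ref{hom}), $\mu_k\phi_k=k\dbar K_k\phi_k$. For smooth $\psi$ we thus
have
\[
\mu_k\langle\phi_k,\psi\rangle=\langle\phi_k,kK_k^*\dbar^*\psi\rangle,
\]
and (\ref{adj}) shows that $\dbar\dbar^*\phi=\mu\phi$ weakly. Also
$\dbar\phi=0$. So $\phi$ is an eigenform of the $\dbar$-Laplacian, hence
smooth, and $\mu=\|\dbar^*\phi\|^2$. This forces $\dbar^*\phi=0$. But
then $\phi$ is orthogonal to the exact forms $\phi_k$, which contradicts
$\phi_k\to\phi\neq0$.
\end{proof}

We can now prove:

\begin{thm}\label{compact}
Let $V$ be a holomorphic vector bundle over a compact complex manifold
$X$. Fix a sufficiently large $k$, and let $K$ and $P$ be given by the
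weight (\ref{gauss}). Then the kernels of the powers $P^m$ converge
geometrically in $C^\infty$ to the kernel of a projection $\Pi$. The
range of $\Pi$ consists of closed forms and contains exactly one
representative of each Dolbeault class. With
$T=K\sum_{m\geq0}(P^m-\Pi)$ we have
\[
\phi=\dbar T\phi+T\dbar\phi+\Pi\phi
\]
for all smooth $\phi$. In particular, a closed form $\phi$ is exact if
and only if $P^m\phi\to0$, and in that case
\[
\phi=\dbar\sum_{m=0}^\infty KP^m\phi .
\]
\end{thm}

\begin{proof}
The operator $P$ is compact on $L^2$, and its generalized eigenforms with
nonzero eigenvalue are smooth. Suppose that $P\phi=\lambda\phi$, where
$|\lambda|\geq1$ and $\lambda\neq1$. Lemma \ref{gap}, applied to
$\dbar\phi$, gives $\dbar\phi=0$. Then $(1-\lambda)\phi=\dbar K\phi$ is
exact, so $\phi=0$ by the lemma again.

Let $\HH$ be the generalized eigenspace for the eigenvalue $1$. It is
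finite-dimensional. The exact forms in $\HH$ make up a $P$-invariant
subspace without eigenvectors, so this subspace is zero. Since
$\dbar\HH\subset\HH$, all forms in $\HH$ are closed. For $\phi\in\HH$,
the form $\phi-P\phi=\dbar K\phi$ is exact and lies in $\HH$, so
$P\phi=\phi$.

Let $\Pi$ be the spectral projection onto $\HH$. We have shown that
$P\Pi=\Pi P=\Pi$ and that $P-\Pi$ has spectral radius less than $1$.
Hence $P^m\to\Pi$ geometrically in norm. The kernels converge
geometrically in $C^\infty$, since $P^{m+2}-\Pi=P(P^m-\Pi)P$. It follows
that $\Pi$ and $\Sigma=\sum_{m\geq0}(P^m-\Pi)$ commute with $\dbar$, and
that $(I-P)\Sigma=I-\Pi$. Composing (\ref{hom}) with $\Sigma$ gives the
formula. The other statements follow from it, since
$\Pi\dbar=\dbar\Pi=0$.
\end{proof}

Note that $T$ is given by a series, not by a finite formula, and that we
have not estimated how large $k$ must be.

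\section{An application: the cohomology of high powers of a line bundle}
\label{s:line}

On $\P^n$, vanishing theorems are obtained in \cite{GO} by raising a
weight for the hyperplane bundle to a power. We can now do the same on
any compact manifold $X$. Keep the metrics and the section $\eta$ from
Section \ref{s:compact}, and let $L\to X$ be a holomorphic Hermitian line
bundle. If $e^{-\varphi}$ is the squared norm of a local holomorphic
frame, the curvature is the Hermitian form $\Theta=(\varphi_{j\bar l})$,
where subscripts denote derivatives. Let $\lambda_1\le\dots\le\lambda_n$
be its eigenvalues with respect to the metric on $X$.

We first find a weight for $L$. In a chart and a frame, set
\[
\gamma_\alpha=\exp\Bigl(-\sum\varphi_j(\z)w_j
+\frac12\sum\varphi_{jl}(\z)w_jw_l\Bigr).
\]
By Taylor's formula, the squared norm of $\gamma_\alpha$ as a section of
$\Hom(L_\z,L_z)$ is $\exp(-\Theta(w)+O(|w|^3))$. The logarithm of the
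quotient of two such sections is holomorphic in $z$, vanishes at $z=\z$,
and has real part $O(|w|^3)$. So any two of them agree up to $O(|w|^3)$.

By Proposition \ref{weights} there is a weight $\gamma$ with
$\gamma^{(0)}=\sum\rho_\alpha(\z)\gamma_\alpha$ near $\Delta$. From
\[
\deta\gamma^{(1)}=\dbar\gamma^{(0)}
=-\sum\varphi_{j\bar l}\,w_j\,d\bar\z_l+O(|w|^2)
\]
we see that $\gamma^{(1)}=\sum\varphi_{j\bar l}\,d\bar\z_l\w e_j^*$ on
$\Delta$. Now regard $\Theta$ as a self-adjoint endomorphism. For
$\epsilon>0$, let $H$ be the smooth Hermitian form
$(\sqrt{\Theta^2+\epsilon^2}-\Theta)/2$, and set
\[
G=\gamma\w\exp\Bigl(-\nabla\sum H_{j\bar l}(\z)\bar\eta_le_j^*\Bigr).
\]
If $g$ is an admissible weight for $V$, then $G^k\w g$ is an admissible
weight for $L^k\otimes V$. In this section $K_k$ and $P_k$ denote its
kernels.

\begin{thm}\label{line}
Assume that at every point $\Theta$ has at least $n-q+1$ positive or at
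least $q+1$ negative eigenvalues. Choose $\epsilon$ small, and then $g$
with support close enough to $\Delta$. Then there are $C$ and $k_0$ such
that, for all $k\geq k_0$ and $1\le r\le\infty$,
\be\label{bounds}
\|K_k\|_{L^r\to L^r}\le Ck^{-1/2},\qquad
\|P_k\|_{L^r_{0,q}\to L^r_{0,q}}\le\frac12 .
\ee
Consequently, if $\phi$ is a smooth closed $(0,q)$-form with values in
$L^k\otimes V$, then $v=\sum_{m\geq0}K_kP_k^m\phi$ is smooth and
satisfies
\[
\dbar v=\phi,\qquad\|v\|_{L^r}\le2Ck^{-1/2}\|\phi\|_{L^r}.
\]
\end{thm}

\noindent
For $q=0$ the conclusion is that $\phi=0$.

\begin{proof}
Fix one of the points $\z$ and $z$. Choose coordinates in which, at this
point, the metric is the identity and $\Theta$ is diagonal, and put
$a_j=(\lambda_j^2+\epsilon^2)^{1/2}$. Near $\Delta$ we can write
$G=G^{(0)}(1+\beta)$, where $\beta$ is smooth and has order $\geq1$. By
the construction,
\begin{gather*}
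|G^{(0)}|=\exp\Bigl(-\frac12\sum a_j|w_j|^2+O(|w|^3)\Bigr),\\
\beta^{(1)}=\sum_j\Bigl(\frac{a_j+\lambda_j}2\,d\bar\z_j
-\frac{a_j-\lambda_j}2\,d\bar z_j\Bigr)\w e_j^*+O(|w|).
\end{gather*}
We take the support of $g$ so small that $|G^{(0)}|\le e^{-cd^2}$ on it,
for some $c>0$.

The part of $G^k\w g$ of degree $j$ in $E^*$ is $O(k^je^{-ckd^2})$.
Together with (\ref{usize}) this gives
\[
|K_k|\lesssim\sum_{j=1}^nk^{n-j}d^{1-2j}e^{-ckd^2}.
\]
The integral of the right hand side in either variable is $O(k^{-1/2})$.
Schur's test gives the first estimate in (\ref{bounds}).

Next,
\[
P_k=(G^{(0)})^k\bigl(k^n\tau(\beta^n\w g)/n!+O(k^{n-1})\bigr).
\]
On $\Delta$, the matrix kernel of $\tau(\beta^n\w g)/n!$ is diagonal. It
sends $d\bar\z_J$ to
\[
\pi^{-n}\prod_{j\notin J}\frac{a_j+\lambda_j}2
\prod_{j\in J}\frac{a_j-\lambda_j}2\;d\bar z_J .
\]
The integral of $k^n\exp(-k\sum a_j|w_j|^2/2)$ over $\Cn$ is
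$\prod(2\pi/a_j)$. So on $(0,q)$-forms, the integral in either variable
of the norm of the matrix kernel of $P_k$ is at most
\be\label{product}
\max_{|J|=q}\ \prod_{j\notin J}\Bigl(1+\frac{\lambda_j}{a_j}\Bigr)
\prod_{j\in J}\Bigl(1-\frac{\lambda_j}{a_j}\Bigr)+O(k^{-1/2}).
\ee

By the assumption and compactness, there is $c_0>0$ such that at each
point $\lambda_q\geq c_0$ or $\lambda_{q+1}\le-c_0$. (Only the second
case occurs if $q=0$, and only the first if $q=n$.) In the first case
each $J$ contains some $j\geq q$, and in the second case each $J$ omits
some $j\le q+1$. The corresponding factor in (\ref{product}) is at most
$\epsilon^2/(2c_0^2)$, and the other factors are at most $2$. We choose
$\epsilon$ so that $2^n\epsilon^2\le c_0^2$. Then (\ref{product}) is at
most $1/4+O(k^{-1/2})$, and Schur's test gives the second estimate.

The series $\psi=\sum P_k^m\phi$ converges in $L^r$, and hence in
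$C^\infty$ since $P_k$ has a smooth kernel. Its sum is closed, so
$\phi=(I-P_k)\psi=\dbar K_k\psi$ by (\ref{hom}).
\end{proof}

\begin{remark}
The vanishing of these cohomology groups is the theorem of Andreotti and
Grauert \cite{AG}, and $L^2$-estimates under this curvature condition go
back to H\"ormander \cite{HO}. Theorem \ref{line} supplies one explicit
solution operator which works in all $L^r$-norms. It is sharp in two
respects, as the usual scaling arguments show.

First, the exponent cannot be improved when $q\geq1$. Take a chart and a
frame with $\varphi=O(|z|^2)$. Take a nonzero closed $(0,q)$-form with
compact support in $\Cn$, and let $\phi_k$ be obtained by evaluating its
coefficients at $\sqrt k\,z$. If $\dbar v=\phi_k$, then in the flat
metric $\|\phi_k\|_{L^2}^2=\langle v,\dbar^*\phi_k\rangle$. H\"older's
inequality gives $\|v\|_{L^r}\gtrsim k^{-1/2}\|\phi_k\|_{L^r}$.

Second, the curvature condition is necessary for the existence of any
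operators satisfying (\ref{hom}) and (\ref{bounds}). Indeed, these imply
\[
\|\phi\|_{L^2}\le2Ck^{-1/2}
\bigl(\|\dbar\phi\|_{L^2}+\|\dbar^*\phi\|_{L^2}\bigr)
\]
for $(0,q)$-forms. If the condition fails at a point, we can write
$\varphi=\sum\lambda_j|z_j|^2+O(|z|^3)$ there, with $\lambda_j\le0$ for
$j\le q$ and $\lambda_j\geq0$ for $j>q$. Apply the inequality to
\[
\chi(\sqrt k\,z/R)\exp\Bigl(k\sum_{j\le q}\lambda_j|z_j|^2\Bigr)
d\bar z_1\w\dots\w d\bar z_q,
\]
where $\chi$ is a cutoff function equal to $1$ near $0$. Letting
$k\to\infty$ gives $1\lesssim1/R$, which is false for large $R$.
\end{remark}

\end{document}
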